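\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CD}{\textnormal{\textsc{CountDistinct}}}
\newcommand{\Left}{\mathsf{Left}}
\newcommand{\Right}{\mathsf{Right}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\range}{\mathsf{range}}
\newcommand{\pre}{\mathsf{pre}}

\begin{document}
\title{A Simple 2-Approximation for Counting Distinct Patterns\\
in Internal Dictionary Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an indexing problem in which a text $T$ of length $n$ comes with a
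dictionary of $d$ patterns, each specified as a fragment of $T$. A query
$\CD(i,j)$ asks how many different patterns occur in $T[i\dd j]$.
Charalampopoulos et al.\ [CPM 2020] proved that a $2$-approximate answer can be
found in $\Oh(\log^2 n/\log\log n)$ time, using $\Oh((n+d)\log n)$ space and
$\Oh(n\log^{1+\epsilon}n+d\log^{3/2}n)$ preprocessing time.
We give a short proof of this theorem, with better bounds.
Our data structure is a table that records, for each starting position, where
the count reaches $1,2,4,\ldots$ It occupies $\Oh(n\log n)$ space, answers
queries in $\Oh(\log\log n)$ time, and is filled by a sliding window in
$\Oh((n\log n+d)\log\log n)$ time.
\end{abstract}

\section{Introduction}

In Internal Dictionary Matching, proposed in~\cite{IDM}, both the patterns and
the strings in which they are sought are fragments of one fixed text.
That work showed how to detect, report and count pattern occurrences in a query
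fragment. For the number of \emph{distinct} patterns it obtained an
$\Oh(\log n)$-approximation. The latter type of query is our subject.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{CountDistinct}\\
\textbf{Input:} A length-$n$ text $T$ and a set $\D$ of $d$ non-empty patterns,
each specified by the endpoints of one of its occurrences in $T$.\\
\textbf{Query:} $\CD(i,j)$: How many elements of $\D$ have an occurrence
inside $T[i\dd j]$?
\end{minipage}}
\medskip

\noindent An answer is \emph{$2$-approximate} if it lies between $\CD(i,j)$ and
$2\cdot\CD(i,j)$.

\begin{example}\label{ex:intro}
Let $T=\texttt{abaababb}$ and
$\D=\{\texttt{aa},\texttt{ab},\texttt{aba},\texttt{bab},\texttt{bb}\}$.
The fragment $T[1\dd 6]$ contains \texttt{aa} once and each of \texttt{ab} and
\texttt{aba} twice, so $\CD(1,6)=3$. Similarly, $\CD(4,6)=2$ and $\CD(2,7)=4$.
\end{example}

The main theorem of Charalampopoulos et al.~\cite{CD} is a $2$-approximation
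with the bounds in the first row of Table~\ref{tab:results}. They store exact
counts for fragments of geometrically growing lengths and cover a query with
two such fragments. Most of their proof deals with the patterns that occur in
neither of the two. Those that are highly periodic are counted using runs,
Lyndon roots and 2D range counting. The others are counted with the
occurrence-counting structure of~\cite{IDM}, which rests on locally consistent
parsing. The preprocessing also relies on Bounded LCP queries~\cite{IPM}.

Later, Chen et al.~\cite{BASS} answered the queries exactly, by combining
occurrence counting with their Basic Substring Structure. Their result does not
imply the theorem of~\cite{CD}: for $d=\Oh(n)$, its bounds on space and
preprocessing time are both larger.

\subparagraph{Our results and a roadmap.}
We reprove the $2$-approximation theorem of~\cite{CD} with the bounds in the
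last row of Table~\ref{tab:results}. The idea is to let the \emph{counts} of
the stored fragments grow geometrically, rather than their lengths. As
$\CD(i,j)$ is non-decreasing in $j$, it is enough to know, for each $i$, where
it reaches each power of two. No patterns are left over, so periodicity,
occurrence counting and range counting are not needed. A second monotonicity
property removes the need for Bounded LCP queries.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:tools} recalls the
three classic tools that the proof takes as given: suffix trees, weighted
ancestor queries and van Emde Boas trees. The theorem is proved in
Section~\ref{sec:approx}. The other results of~\cite{CD}, on exact tradeoffs,
squares and dynamic dictionaries, are not treated here.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
\textbf{Space} & \textbf{Preprocessing time} & \textbf{Query time} &
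\textbf{Variant} & \textbf{Source}\\\hline
$\Oh((n+d)\log n)$ & $\Oh(n\log^{1+\epsilon}n+d\log^{3/2}n)$ &
$\Oh(\log^2n/\log\log n)$ & 2-approx. & \cite{CD}\\\hline
$\Oh(n\log^2n+d)$ & $\Oh(n\log^2n+d\sqrt{\log n})$ &
$\Oh(\log n)$ & exact & \cite{BASS}\\\hline
$\Oh(n\log n)$ & $\Oh((n\log n+d)\log\log n)$ &
$\Oh(\log\log n)$ & 2-approx. & Theorem~\ref{thm:main}
\end{tabular}
\caption{Data structures for $\CD$; $\epsilon>0$ is any constant.
Remark~\ref{rem:space} lowers the space in the last row to $\Oh(n)$.}
\label{tab:results}
\end{table}

Several ingredients come from earlier work. Storing geometric thresholds for
each left endpoint is a known technique for approximate range queries; Bose et
al.~\cite{Bose} used it for the range mode. Suffix trees with marked patterns
were used in~\cite{IDM}. Sliding a window and updating its count through its
longest repeated prefix, as in formula~\eqref{eq:left} below, is taken
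from~\cite[Lemma~4.1]{CD}. Amortized tracking of such repeats is familiar from
sliding-window suffix trees; see, e.g.,~\cite{MUS}. Our contribution is to
show that these ideas already suffice. We prove everything that we need
from them.

\section{Preliminaries}\label{sec:prel}

As in~\cite{CD}, the text $T=T[1]\cdots T[n]$ is over an alphabet that can be
sorted in linear time. We work in the word RAM with words of $\Omega(\log n)$
bits, measure space in words, and assume that $n\ge4$.
We write $[a\dd b]=\{a,\ldots,b\}$ and call $T[i\dd j]=T[i]\cdots T[j]$ a
\emph{fragment}. If $j<i$, the fragment is empty and $\CD(i,j)=0$.
We also set $T[n+1]=\$$, a letter that appears nowhere else.

Two properties of $\CD$ will be used freely. Extending a fragment at either end
cannot decrease its count. Moreover, no count exceeds $n^2$, since $T$ has at
most that many non-empty fragments.

\section{Algorithmic Tools}\label{sec:tools}

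\subsection{Classic Data Structures}

The \emph{suffix tree} of $T\$$ is the compacted trie of its non-empty suffixes.
Leaf $p$ is the one that spells $T[p\dd n+1]$. The \emph{weight} of a node is
the length of the string that it spells.

\begin{theorem}[\cite{Farach}]\label{thm:st}
The suffix tree of $T\$$ has $\Oh(n)$ nodes and can be built in $\Oh(n)$ time.
\end{theorem}

\begin{theorem}[{\cite[Section 6.2.1]{ALLS}}]\label{thm:wa}
Consider a rooted tree with $N$ nodes, whose weights belong to $[0\dd N]$ and
increase strictly from parent to child. It can be preprocessed in $\Oh(N)$ time
so that, given a leaf and a number $\ell$ not exceeding its weight, the highest
node of weight at least $\ell$ on the path from the root to that leaf is found
in $\Oh(\log\log N)$ time.
\end{theorem}

\begin{theorem}[\cite{vEB}]\label{thm:veb}
After $\Oh(N)$-time initialization, a subset of $[1\dd N]$ can be maintained
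under insertions, deletions and successor queries in $\Oh(\log\log N)$ time per
operation.
\end{theorem}

\subsection{Suffix Trees with Marked Patterns}

\begin{lemma}\label{lem:tree}
In $\Oh(n+d\log\log n)$ time one can compute a permutation $\rank$ of
$[1\dd n+1]$ and a data structure that, given $1\le i\le e\le n+1$, returns the
following in $\Oh(\log\log n)$ time:
\begin{itemize}
\item an interval $\range(i,e)$ such that an occurrence of $T[i\dd e]$ starts
at position $p$ if and only if $\rank(p)\in\range(i,e)$;
\item the number $\pre(i,e)$ of patterns that are proper prefixes of
$T[i\dd e]$.
\end{itemize}
\end{lemma}
\begin{proof}
Build the suffix tree. For each pattern $T[a\dd b]$, a query of
Theorem~\ref{thm:wa} with leaf $a$ and $\ell=b-a+1$ gives the lower end of the
edge on which the pattern ends. Bucket sort the patterns by length and
distribute them among the edges in this order. Then subdivide the edges so that
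every pattern is spelled by a node, and mark these nodes.

The new tree has $\Oh(n+d)=\Oh(n^2)$ nodes. Let $\rank(p)$ be the position of
leaf $p$ in the left-to-right order of leaves. In one traversal, store at each
node the interval of the ranks of the leaves in its subtree and the number of
its marked proper ancestors. Apply Theorem~\ref{thm:wa} to the new tree.

Given $i$ and $e$, let $v$ be the node returned for leaf $i$ and $\ell=e-i+1$.
The leaves in the subtree of $v$ spell exactly the suffixes that begin with
$T[i\dd e]$. The proper ancestors of $v$ are exactly the nodes that spell
proper prefixes of $T[i\dd e]$. Hence both answers are stored at $v$.
\end{proof}

From now on we assume that this structure has been built twice: for $T$ and
$\D$, and for the reversed text with the reversed patterns. Both copies are
needed only during preprocessing.

\section{Answering \textsc{CountDistinct} 2-Approximately}\label{sec:approx}

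\subsection{CountDistinct for a Sliding Window}

For $1\le i\le j\le n$, the contributions of the two end letters of $T[i\dd j]$
to its count are
\begin{align*}
\Left(i,j)&=\CD(i,j)-\CD(i+1,j),\\
\Right(i,j)&=\CD(i,j)-\CD(i,j-1).
\end{align*}
Let $u(i,j)$ be the smallest $e\in[i\dd j]$ such that $T[i\dd e]$ does not occur
in $T[i+1\dd j]$. It exists, because $e=j$ qualifies. If a string occurs in a
fragment, then so do its prefixes. Thus, for every $e\in[i\dd j]$,
\begin{equation}\label{eq:test}
T[i\dd e]\text{ occurs in }T[i+1\dd j]\iff e<u(i,j).
\end{equation}
A pattern contributes to $\Left(i,j)$ precisely if it is a prefix $T[i\dd e]$ of
$T[i\dd j]$ that does not occur in $T[i+1\dd j]$. By~\eqref{eq:test}, this means
$u(i,j)\le e\le j$. Therefore
\begin{equation}\label{eq:left}
\Left(i,j)=\pre(i,j+1)-\pre(i,u(i,j)).
\end{equation}

The position $u(i,j)$ moves in the same direction as the window.

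\begin{observation}\label{obs:mono}
If $T[i\dd j]$ and $T[i'\dd j']$ are non-empty, $i\le i'$ and $j\le j'$, then
$u(i,j)\le u(i',j')$.
\end{observation}
\begin{proof}
Suppose that $e=u(i',j')$ is smaller than $u(i,j)$. Then $i\le i'\le e<j$,
and~\eqref{eq:test} gives $T[i\dd e]=T[i+s\dd e+s]$ for some $s\ge1$ with
$e+s\le j$. Dropping the first $i'-i$ letters yields
$T[i'\dd e]=T[i'+s\dd e+s]$. This occurrence lies inside $T[i'+1\dd j']$,
contrary to the definition of $u(i',j')$.
\end{proof}

A \emph{sweep} is a sequence of at most $n$ non-empty fragments $T[i\dd j]$ of
$T$ along which $i$ and $j$ are either both non-decreasing or both
non-increasing. Sweeps are processed online: each fragment is revealed only
after the previous one has been handled.

\begin{lemma}\label{lem:sweep}
The values $\Left(i,j)$ for all fragments of a sweep can be computed online in
$\Oh(n\log\log n)$ total time. The same holds for $\Right(i,j)$.
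\end{lemma}
\begin{proof}
Reversing the text and the patterns exchanges $\Left$ with $\Right$ and maps
sweeps to sweeps, so it suffices to consider $\Left$. By~\eqref{eq:left} and
Lemma~\ref{lem:tree}, we only have to find $u=u(i,j)$ for each fragment.
A \emph{test at $e\in[i\dd j]$} checks whether $T[i\dd e]$ occurs in
$T[i+1\dd j]$. By~\eqref{eq:test}, it succeeds if and only if $e<u$.

\subparagraph{Searching.}
Let $u'$ be the value found for the previous fragment, with $u'=1$ initially.
Start from the element $e$ of $[i\dd j]$ nearest to $u'$; it lies between $u'$
and $u$. Increment $e$ as long as the test at $e$ succeeds. Then decrement $e$
as long as $e>i$ and the test at $e-1$ fails. This ends with $e=u$, the last
test being at $u$ or $u-1$.

Both the number of tests and the distance travelled by the tested position are
at most $|u-u'|+2$. By Observation~\ref{obs:mono}, the values $u$ form a
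monotone sequence in $[1\dd n]$, so the differences $|u-u'|$ sum to at most
$2n$. Hence the whole sweep makes $\Oh(n)$ tests, and the tested position
travels a total distance of $\Oh(n)$.

\subparagraph{Testing.}
An occurrence of $T[i\dd e]$ lies inside $T[i+1\dd j]$ if and only if it starts
in the (possibly empty) interval
\[I=[i+1\dd i+j-e].\]
We keep the set $S=\{\rank(p):p\in I\}$ in the structure of
Theorem~\ref{thm:veb}. The test at $e$ succeeds if and only if $S$ intersects
$\range(i,e)$, which is decided by one successor query.

Before each test we update $S$ for the positions that have left or entered $I$.
The first test requires fewer than $n$ insertions. The number of later updates
is at most the total distance travelled by the endpoints $i+1$ and $i+j-e$ of
$I$. This is $\Oh(n)$, because each of $i$, $j$ and the tested position $e$
travels $\Oh(n)$. Altogether we perform $\Oh(n)$ operations, each in
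$\Oh(\log\log n)$ time.
\end{proof}

\subsection{Threshold Arrays}

For an integer $t\ge1$ and $i\in[1\dd n]$, let $E_t[i]$ be the smallest
$j\in[i\dd n]$ with $\CD(i,j)\ge t$, or $n+1$ if there is none. Since the count
is non-decreasing in $j$, for all $j\le n$ we have
\begin{equation}\label{eq:threshold}
\CD(i,j)\ge t\iff E_t[i]\le j.
\end{equation}

\begin{lemma}\label{lem:array}
For any $t\ge1$, the array $E_t$ can be computed in $\Oh(n\log\log n)$ time.
\end{lemma}
\begin{proof}
We extend a window while its count is below $t$ and shrink it otherwise.
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
\>$j:=0$;\quad $c:=0$\\
\>\textbf{for} $i:=1$ \textbf{to} $n$ \textbf{do}\\
\>\>\textbf{while} $c<t$ and $j<n$ \textbf{do}\\
\>\>\>$j:=j+1$;\quad $c:=c+\Right(i,j)$\\
\>\>\textbf{if} $c\ge t$ \textbf{then} $E_t[i]:=j$ \textbf{else} $E_t[i]:=n+1$\\
\>\>$c:=c-\Left(i,j)$
\end{tabbing}
We claim that, whenever the condition of the \textbf{while} loop is evaluated,
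\[j\ge i-1,\qquad c=\CD(i,j),\qquad \CD(i,j-1)<t.\]
This holds initially. It is preserved when $j$ is incremented, by the definition
of $\Right$ and because this happens only if $c<t$. When the \textbf{while} loop
ends, we have $c\ge t\ge1$ or $j=n$. In both cases $j\ge i$, and the invariant
shows that $E_t[i]$ is set correctly. The last line then establishes the
invariant for $i+1$, as $\CD(i+1,j-1)\le\CD(i,j-1)<t$.

Neither $i$ nor $j$ ever decreases. Thus the arguments of $\Left$ form one
sweep and those of $\Right$ form another, and Lemma~\ref{lem:sweep} gives the
time bound.
\end{proof}

\subsection{Approximation Algorithm}

\subparagraph{Data structure.}
We store the arrays $E_1,E_2,E_4,\ldots$ for all powers of two not exceeding
$n^2$, and nothing else. They take $\Oh(n\log n)$ space. By
Lemmas~\ref{lem:tree} and~\ref{lem:array}, they are built in
$\Oh(n+d\log\log n)+\Oh(\log n)\cdot\Oh(n\log\log n)$ time.

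\subparagraph{Query.}
Given $i$ and $j$, we find the number $h$ of entries not exceeding $j$ in the
sorted list $E_1[i]\le E_2[i]\le E_4[i]\le\cdots$ and return $2^h-1$.
The list has $\Oh(\log n)$ entries, so binary search takes $\Oh(\log\log n)$
time.

Let $c=\CD(i,j)$. By~\eqref{eq:threshold} and $c\le n^2$, exactly $h$ of the
numbers $1,2,4,\ldots$ are at most $c$. If $c=0$, then $h=0$ and we return $0$.
Otherwise $2^{h-1}\le c<2^h$, and hence $c\le 2^h-1<2c$.

\begin{example}
For the input of Example~\ref{ex:intro}, the first three arrays are shown
below. All entries of the other arrays equal $n+1=9$.
\begin{center}
\begin{tabular}{c|cccccccc}
$i$ & 1&2&3&4&5&6&7&8\\
$T[i]$ & \texttt{a}&\texttt{b}&\texttt{a}&\texttt{a}&\texttt{b}&\texttt{a}&\texttt{b}&\texttt{b}\\\hline
$E_1[i]$ & 2&4&4&5&7&7&8&9\\
$E_2[i]$ & 3&5&5&6&7&8&9&9\\
$E_4[i]$ & 7&7&7&8&9&9&9&9
\end{tabular}
\end{center}
Column $4$ has two entries not exceeding $6$, so the estimate of $\CD(4,6)=2$
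is $3$. Column $2$ has three entries not exceeding $7$, so the estimate of
$\CD(2,7)=4$ is $7$.
\end{example}

We have proved the following result.

\begin{theorem}\label{thm:main}
In $\Oh((n\log n+d)\log\log n)$ time one can build a data structure of size
$\Oh(n\log n)$ that returns a $2$-approximation of $\CD(i,j)$ in
$\Oh(\log\log n)$ time.
\end{theorem}

For every constant $\epsilon>0$, these three bounds are within
$\Oh(n\log^{1+\epsilon}n+d\log^{3/2}n)$, $\Oh((n+d)\log n)$ and
$\Oh(\log^2n/\log\log n)$, respectively. Thus Theorem~\ref{thm:main}
implies~\cite[Theorem~4.10]{CD} in full. We close with two refinements, neither
of which is needed for this implication.

\begin{remark}\label{rem:space}
The size can be reduced to $\Oh(n)$ words with the same time bounds. Each array
$E_t$ is non-decreasing, so the numbers $E_t[i]+i$ increase strictly and are at
most $2n+1$. Store them as the positions of the ones in a bit vector of length
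$2n+1$. With $\Oh(n)$ extra bits, computed in $\Oh(n)$ time, the position of
the $i$th one can be found in constant time~\cite{Clark,Wavelet}. All the arrays
together then take $\Oh(n\log n)$ bits.
\end{remark}

\begin{remark}
The factor $2$ can be replaced by $1+\delta$ for any constant $\delta>0$, with
the same asymptotic bounds. Use the thresholds $t_0=1$ and
$t_{k+1}=\lfloor(1+\delta)t_k\rfloor+1$, of which $\Oh(\log n)$ are at most
$n^2$. If the count $c$ reaches exactly $h$ of them, return $t_h-1$. This is
exact for $h=0$, and otherwise
$c\le t_h-1\le(1+\delta)t_{h-1}\le(1+\delta)c$.
\end{remark}

\end{document}
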